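\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\rk}{rk}

\title[Newton polygons and the denominator conjecture]{Newton polygons of cluster variables and the denominator conjecture in rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
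We determine the Newton polytopes of all cluster variables in a skew-symmetrizable cluster algebra with any number $n$ of mutable variables, provided that the exchange matrix $B$ has rank at most $2$. The cluster variable with denominator vector $\dd$ has as its Newton polytope the polygon with edges $d_1B_1,\dots,d_nB_n$ and $-B\dd$, where the $B_i$ are the columns of $B$. The case $n=3$ is a theorem of Lee, Li and Schiffler.

We then prove the denominator conjecture of Fomin and Zelevinsky for $n=3$: with respect to any initial seed, distinct cluster monomials have distinct denominator vectors. Examples show that neither the bound on the rank of $B$ in the first result nor the bound on $n$ in the second can be raised.
\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are commutative rings whose generators, the cluster variables, are produced recursively from an $n\times n$ integer matrix $B$. The generators come in overlapping sets of size $n$ called clusters, and a monomial in the elements of one cluster is called a cluster monomial. As usual we call $n$ the rank of the cluster algebra. We write $\rk B$ for the rank of the matrix, which is an even number.

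By the Laurent phenomenon, a cluster monomial has an expansion
$$u=\sum_{m\in\ZZ^n}e(m)x^m$$
in the initial cluster. The convex hull of the exponents that occur is the Newton polytope of $u$. The denominator vector, or $d$-vector, is a much coarser invariant: it only records the smallest value of each coordinate on this polytope. We study the following two questions.

\medskip
\noindent(a) When do $B$ and the $d$-vector determine the Newton polytope of a cluster variable, and how?

\medskip
\noindent(b) When do they determine the Newton polytope of a cluster monomial?
\medskip

For $n=2$ both questions are answered in \cite{LLZ}. Lee, Li and Schiffler \cite{LLS} answered (a) for $n=3$. They attached a quadrilateral to $B$ and the $d$-vector, and proved that it is the Newton polytope and that it characterizes the cluster variable.

A cluster monomial can be recovered from its Newton polytope. So question (b) asks for the range of validity of the \emph{denominator conjecture} \cite[Conjecture 7.6]{FZ4}, which says that distinct cluster monomials have distinct $d$-vectors. The conjecture is known for $n=2$ \cite{SZ,LLZ}, for acyclic initial seeds \cite{CK,RuS}, in finite type \cite{FG}, and for many initial seeds coming from surfaces (see the references in \cite{FG}). Fei showed that it is false in general; see \cite{Fei} and the introduction of \cite{FG}. To our knowledge the case $n=3$ has remained open.

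In this paper we answer (a) for every $n$ when $\rk B\le2$, by an explicit polygon with at most $n+1$ edges (Theorem~\ref{thm:A}). Every $3\times3$ exchange matrix has $\rk B\le 2$, so this contains the description in \cite{LLS}. We then use these polygons to prove the denominator conjecture for all skew-symmetrizable cluster algebras of rank $3$ and all initial seeds (Theorem~\ref{thm:B}). This extends the characterization of \cite{LLS} from cluster variables to cluster monomials.

In terms of $n$ and $\rk B$, both results are the best possible (Theorem~\ref{thm:C}). We verify this on two quivers with four vertices. In the first, $\rk B=4$ and two cluster variables share a $d$-vector. In the second, $\rk B=2$ and two cluster monomials share a $d$-vector. The failure of the conjecture is Fei's discovery, and our examples serve only to locate the boundary. We have not compared them with his example, and claim no priority for them.

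The proof in \cite{LLS} follows the quadrilateral through each mutation, case by case. We use a mutation invariant instead. If one removes the vectors $d_iB_i$ from the list of edges of a Newton polygon, then the remainder is simply carried along by mutation. For a cluster variable the remainder is a single vector, so the cluster variables are placed on a circle, in a cyclic order that does not depend on the seed. We tell two cluster monomials apart by a mixed area inequality if their factors do not interlace on this circle, and by a grading if they do.

Other work on Newton polytopes in arbitrary rank concerns $F$-polynomials. Li and Pan \cite{LP} construct these polytopes recursively, and Cao \cite{Cao} proves that they determine the cluster monomials in non-initial variables; Lemma~\ref{lem:unique} below is an elementary statement of the same kind. Exchange matrices with $\rk B=2$ correspond to log Calabi--Yau surfaces \cite{GHK}. Recently McDuff and Siegel \cite{MS} identified the cluster variables of a large class of such quivers with exceptional curves, and their $d$-vectors with intersection numbers \cite[Proposition 8.5.1]{MS}. For those quivers, Theorem~\ref{thm:A}(2) and Corollary~\ref{cor:R} also follow from the symmetry of the intersection pairing. Our proofs do not use surfaces, but the picture of \cite{GHK} guided them: the single remaining edge reflects the fact that an exceptional curve meets the boundary once.

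Section~\ref{sec:review} reviews the theorem of \cite{LLS}, and Section~\ref{sec:prep} collects our tools. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:A} and~\ref{sec:B}. Section~\ref{sec:ex} contains the examples, and Section~\ref{sec:q} treats quantum cluster algebras.

\section{Cluster variables in rank 3}\label{sec:review}

Throughout, $B=[b_{ij}]$ is a skew-symmetrizable $n\times n$ integer matrix with columns $B_1,\dots,B_n$. We let $\cA$ be its cluster algebra with principal coefficients $y_1,\dots,y_n$, and we put $R=\ZZ[y_1^{\pm1},\dots,y_n^{\pm1}]$. The operation $[a]_+=\max(a,0)$ is applied to vectors entry by entry.

Given a polytope $P\subset\RR^n$, consider the following conditions on a Laurent polynomial $f=\sum e(m)x^m$ with $e(m)\in R$.
\begin{itemize}
\item[(SC)] (Support) $e(m)=0$ for all $m\notin P$.
\item[(DC)] (Divisibility) For every $k$ and every $j>0$, the coefficient of $x_k^{-j}$ in $f$ is divisible by $\big(x^{[-B_k]_+}+y_kx^{[B_k]_+}\big)^j$.
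\item[(NC)] (Normalization) The $e(m)$ lie in $\ZZ[y_1,\dots,y_n]$ and have greatest common divisor $1$. Exactly one of them has a nonzero constant term, and that term is $1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 5.1]{LLS}}]
Let $n=3$, suppose that $B$ has no zero column, and let $z$ be a non-initial cluster variable with $d$-vector $\dd$. The Newton polytope $P$ of $z$ is an explicit, possibly degenerate, quadrilateral with sides $d_1B_1$, $d_2B_2$, $d_3B_3$ and $-B\dd$. Moreover, $z$ is the only Laurent polynomial satisfying \textup{(SC)}, \textup{(DC)} and \textup{(NC)}.
\end{theorem}

We do not use this theorem below.

\section{Preparation}\label{sec:prep}

\subsection{Notation and known facts}
Fix a diagonal matrix $D=\mathrm{diag}(\delta_1,\dots,\delta_n)$ with positive entries such that $DB$ is skew-symmetric. A seed $t$ has a cluster $(x_{1;t},\dots,x_{n;t})$ and an exchange matrix $B^t$, and $DB^t$ is again skew-symmetric. The initial seed is $t_0$. We drop $t$ from the notation when the seed is clear, and we use primes for an adjacent seed $t'=\mu_k(t)$. The exchange relation has the form
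\begin{equation}\label{eq:exchange}
x_kx_k'=c^+x^{[B_k]_+}+c^-x^{[-B_k]_+},
\end{equation}
where $c^\pm$ are monomials in the $y_i$.

The upper cluster algebra $\cU$ consists of the elements that are Laurent polynomials over $R$ in every cluster. It contains $\cA$. Condition (DC) says that $f$ is Laurent in the $n$ clusters adjacent to the initial one. Since the coefficients are principal, this is equivalent to $f\in\cU$ by \cite[Corollary 1.9]{BFZ}.

For $0\ne f\in\cU$, let $N^t(f)\subset\RR^n$ be the Newton polytope of the expansion of $f$ in the cluster of $t$. Its support function and the $d$-vector $\dd^t(f)$ are given by
$$h^t_f(p)=\max_{m\in N^t(f)}\langle p,m\rangle,\qquad d_i^t(f)=h_f^t(-e_i),$$
where $e_1,\dots,e_n$ is the standard basis. All three are additive: for instance $N^t(fg)=N^t(f)+N^t(g)$. If $u$ is a cluster monomial, then the separation formula \cite[Corollary 6.3]{FZ4} shows that $N^t(u)$ lies in a translate of
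$$V^t=\mathrm{span}_\RR(B_1^t,\dots,B_n^t).$$

Two cluster variables are \emph{compatible} if some cluster contains both. The \emph{factors} of a cluster monomial are the cluster variables that occur in it with positive exponent. We use the following theorem of Cao and Li.

\begin{theorem}[{\cite[Theorem 6.3]{CL}}]\label{thm:CL}
Let $x=x_{i;t}$ and $z$ be cluster variables. The integer $(x\|z)=d_i^t(z)$ depends only on $x$ and $z$. It is $-1$ if $x=z$, it is $0$ if $x$ and $z$ are distinct and compatible, and it is positive otherwise.
\end{theorem}

\subsection{Changing the seed}
Let $t'=\mu_k(t)$. For a sign $\varepsilon$, define a linear involution of $\RR^n$ by
$$T_\varepsilon(m)=m-2m_ke_k+m_k[\varepsilon B_k]_+.$$
It fixes $B_k$ and negates the $k$-th coordinate, and
\begin{equation}\label{eq:Tdiff}
T_+(m)-T_-(m)=m_kB_k.
\end{equation}
Define $\varphi\colon\RR^n\to\RR^n$ by $\varphi(p)=T_\varepsilon^\top p$ whenever $\varepsilon\langle p,B_k\rangle\ge0$. This is the tropical form of \eqref{eq:exchange}: it replaces $p_k$ by
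$$-p_k+\max\big(\langle p,[B_k]_+\rangle,\langle p,[-B_k]_+\rangle\big)$$
and keeps the other coordinates. In particular it is a bijection.

The next lemma is the familiar mutation of Newton polytopes, written in terms of support functions; compare \cite{ACGK} and \cite[\S\S3.5--3.6]{LLS}.

\begin{lemma}\label{lem:subst}
For $0\ne f\in\cU$ and $p\in\RR^n$ we have $h_f^{t'}(\varphi(p))=h_f^t(p)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\varepsilon\langle p,B_k\rangle>0$ or that $B_k=0$. In either case $\langle p,\cdot\rangle$ attains its maximum on $N^t(x_k')$ only at $T_\varepsilon(e_k)$. So if $m_k\ge0$, it attains its maximum on $N^t((x')^m)$ only at $T_\varepsilon(m)$.

Suppose that $f=\sum c_m(x')^m$ contains no negative power of $x_k'$. The leading exponents $T_\varepsilon(m)$ of its terms are distinct, so those on which $\langle p,\cdot\rangle$ is largest cannot cancel. Hence
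$$h_f^t(p)=\max_{c_m\neq0}\langle p,T_\varepsilon m\rangle=h_f^{t'}(T_\varepsilon^\top p).$$
In general, apply this to $f\cdot(x_k')^j$ and to $(x_k')^j$ for large $j$, and subtract.
\end{proof}

The proof works for any coefficients of geometric type. Therefore the Newton polytopes of cluster monomials do not depend on the choice of such coefficients.

Let $z=x_{\ell;s}$ be a cluster variable. Start with the vector $-e_\ell$ at the seed $s$, and apply the maps $\varphi$ along a sequence of mutations from $s$ to $t$. Call the result $p^t(z)$. By Lemma~\ref{lem:subst}, every cluster monomial $u=\prod z_j^{a_j}$ satisfies
\begin{equation}\label{eq:detect}
h_u^t(p^t(z))=\sum_ja_j\,(z\|z_j)\quad
\begin{cases}=-a_j&\text{if $z=z_j$},\\ \ge0&\text{if $z$ is not a factor of $u$.}\end{cases}
\end{equation}
Thus $N^t(u)$ determines the factors of $u$ and their exponents. Taking $u=x_{i;t}$ gives $p^t_i(z)=(z\|x_{i;t})$. So $p^t(z)$ depends only on $z$ and $t$. It is nonzero, and
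\begin{equation}\label{eq:ppos}
p^t(z)\in\ZZ^n_{\ge0}\quad\text{if $z$ is not in the cluster of $t$.}
\end{equation}

\begin{lemma}\label{lem:unique}
Let $u$ be a cluster monomial, and let $P=N^{t_0}(u)$. A Laurent polynomial satisfies \textup{(SC)} and \textup{(DC)} if and only if it lies in $Ru$. If $B$ has no zero column, then $u$ is the only one that also satisfies \textup{(NC)}.
\end{lemma}

\begin{proof}
The elements of $Ru$ satisfy (SC) and (DC). Conversely, if $f\neq0$ satisfies them, then $f\in\cU$ and $h_f^{t_0}\le h_u^{t_0}$. By Lemma~\ref{lem:subst} we get $N^t(f)\subset N^t(u)$ for all $t$. For a suitable $t$ the polytope $N^t(u)$ is a point, so $f\in Ru$.

The $F$-polynomial of $u$ has constant term $1$ (see \cite{GHKK} or \cite[Lemma 3.3]{LLS}). This gives (NC) for $u$, except for the condition on common divisors. Let $c\in\ZZ[y_1,\dots,y_n]$ divide all coefficients of $u$. As $B$ has no zero column, $c$ is coprime to the binomials in (DC). So $u/c$ satisfies (SC) and (DC), and hence $c$ is a unit of $R$. Since $c$ divides a polynomial with constant term $1$, we get $c=\pm1$.

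Finally, let $cu$ satisfy (NC), where $c\in R$. Looking at the coefficient of $u$ with constant term $1$, we see that $c$ is a polynomial. The condition on common divisors gives $c=\pm1$, and the condition on constant terms gives $c=1$.
\end{proof}

\subsection{Polygons and their edges}\label{sec:polygons}
Let $V$ be a real plane with a nonzero skew-symmetric form $\omega$. We orient $V$ so that $v'$ lies counterclockwise from $v$ when $\omega(v,v')>0$. A \emph{polygon} is the convex hull of a nonempty finite subset of a translate of $V$. Its \emph{edges} are the vectors obtained by going around it counterclockwise. A segment has two opposite edges, and a point has none.

Let $\cE(V)$ be the real vector space generated by symbols $[v]$, $v\in V$, subject to $[\lambda v]=\lambda[v]$ for $\lambda\ge0$. It is a direct sum of lines, one for each ray of $V$. So an element of $\cE(V)$ is positive, negative or zero at each ray. For a polygon $P$, put
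$$E(P)=\sum_{v\text{ edge of }P}[v]\in\cE(V).$$
For $P\subset V$, put $\eta_P(v)=\max_{m\in P}\omega(m,v)$. We need three standard facts.
\begin{itemize}
\item[(P1)] We have $E(P+Q)=E(P)+E(Q)$. If $v_1+\dots+v_r=0$, then there is a polygon $P$ with $E(P)=\sum[v_i]$, unique up to translation. It is obtained by placing the $v_i$ end to end in counterclockwise order.
\item[(P2)] For $v$ outside finitely many rays, $\omega(v,\cdot)$ is minimal on $P$ at a single vertex $a_P(v)$. When $v$ crosses a ray $\RR_{\ge0}v_0$ counterclockwise, $a_P(v)$ jumps by the edge of $P$ in the direction $v_0$, or stays fixed if there is no such edge. The vertices before and after the crossing both minimize $\omega(v_0,\cdot)$.
\item[(P3)] For $P,Q\subset V$, the sum of $\eta_P$ over the edges of $Q$ equals the sum of $\eta_Q$ over the edges of $P$. Indeed, each sum is twice the mixed area.
\end{itemize}
In (P2), the function $\omega(v,\cdot)$ on a translate of $V$ is defined up to an additive constant, which does not matter.

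We say that an element of $\cE(V)$ \emph{alternates} if there are four rays, in cyclic order, at which its signs are $+,-,+,-$. The following is a form of Alexandrov's lemma on convex polygons \cite[Chapter 6]{Al}.

\begin{lemma}\label{lem:cut}
Let $P,P'\subset V$ be polygons such that $E(P)-E(P')$ does not alternate. Then, possibly after interchanging $P$ and $P'$, we have
$$\sum_i\eta_P(v_i)\ge\sum_i\eta_{P'}(v_i)\quad\text{whenever}\quad\sum_iv_i=0.$$
\end{lemma}

\begin{proof}
The element $\nu=E(P)-E(P')$ changes sign at most twice around the circle of rays. After a possible interchange, there is therefore a cone $K$, spanned by linearly independent vectors $v',v''$, such that $\nu\le0$ on $K$ and $\nu\ge0$ outside $K$.

Let $Q\subset V$ be a polygon with $E(Q)=\sum[v_i]$. Translating $Q$ adds an arbitrary linear function to $\eta_Q$, so we may assume that $\eta_Q(v')=\eta_Q(v'')=0$. Since $\eta_Q$ is sublinear, $\eta_Q\le0$ on $K$. Now let $v=\alpha v'+\beta v''\notin K$, say with $\alpha<0$. Then
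$$0=\eta_Q\big((\beta+|\beta|)v''\big)=\eta_Q\big(v+|\alpha|v'+|\beta|v''\big)\le\eta_Q(v).$$
Thus the linear functional $[v]\mapsto\eta_Q(v)$ is nonnegative on $\nu$. By (P3), this is the required inequality.
\end{proof}

\subsection{The polygon attached to a denominator vector}\label{sec:Pd}
Suppose that $\rk B=2$, so that $V=\mathrm{span}(B_1,\dots,B_n)$ is a plane. Since $DB$ is skew-symmetric, the formula
$$\omega(Bq,Bq')=q^\top DBq'$$
gives a well-defined nonzero skew-symmetric form on $V$. Define $\pi\colon\RR^n\to V$ by $\pi(p)=-BD^{-1}p$. For $v\in V$ and $p\in\RR^n$ we have
\begin{equation}\label{eq:omega}
\omega(B_k,v)=\delta_kv_k,\qquad\langle p,v\rangle=\omega(v,\pi(p)),\qquad\pi(-e_k)=B_k/\delta_k.
\end{equation}
In particular $\ker\pi=V^\perp$. By the first formula, an edge in the direction $B_k$ lies where the $k$-th coordinate is smallest.

\begin{definition}
For $\dd\in\ZZ_{\ge0}^n$, let $\PP_\dd\subset\RR^n$ be the polygon with
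$$E(\PP_\dd)=\sum_{i=1}^nd_i[B_i]+[-B\dd],$$
translated so that the minimum of the $i$-th coordinate on it is $-d_i$ for every $i$. If $\dd=-e_i$, or if $B=0$, let $\PP_\dd$ be the point $-\dd$.
\end{definition}

\section{Main Theorems}\label{sec:main}

Our first theorem describes the cluster variables. There is no restriction on $n$.

\begin{theorem}\label{thm:A}
Suppose that $\rk B\le2$, and let $z$ be a cluster variable with $d$-vector $\dd$.
\begin{enumerate}
\item The Newton polytope of $z$ is $\PP_\dd$.
\item No other cluster variable has $d$-vector $\dd$.
\item The Laurent polynomials satisfying \textup{(DC)} and \textup{(SC)} for $P=\PP_\dd$ are the elements of $Rz$. If $B$ has no zero column, then \textup{(NC)} singles out $z$ among them.
\end{enumerate}
\end{theorem}

The second theorem is the denominator conjecture in rank $3$.

\begin{theorem}\label{thm:B}
Suppose that $n\le3$. Then distinct cluster monomials have distinct $d$-vectors.
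\end{theorem}

The third theorem says that the hypotheses of the first two are sharp.

\begin{theorem}\label{thm:C}
Let $0\le r\le n$ with $r$ even.
\begin{enumerate}
\item The $d$-vector determines the Newton polytope of a cluster variable, for every $n\times n$ exchange matrix of rank $r$, if and only if $r\le2$.
\item The $d$-vector determines the Newton polytope of a cluster monomial, for every $n\times n$ exchange matrix of rank $r$, if and only if $n\le3$ or $r=0$.
\end{enumerate}
\end{theorem}

We record two consequences.

\begin{corollary}
Let $n=3$, and let $u$ be a cluster monomial with $d$-vector $\dd$. There is exactly one way to write $\dd=\sum a_j\dd_j$, where the $a_j$ are positive integers and the $\dd_j$ are the $d$-vectors of distinct variables of one cluster. The Newton polytope of $u$ is $P=\sum a_j\PP_{\dd_j}$, a polygon with at most six edges. If $B$ has no zero column, then $u$ is characterized by \textup{(SC)}, \textup{(DC)} and \textup{(NC)}. Moreover, the three $d$-vectors of any cluster are linearly independent.
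\end{corollary}

\begin{proof}
Uniqueness is Theorem~\ref{thm:B}. The statements about $P$ follow from Theorem~\ref{thm:A}, (P1) and Lemma~\ref{lem:unique}. A linear relation among the $d$-vectors of a cluster could be taken integral. Its positive and negative parts would give two cluster monomials with the same $d$-vector.
\end{proof}

\begin{corollary}\label{cor:R}
Suppose that $\rk B\le2$. Let a cluster variable have $d$-vector $\dd$ in the seed $t$ and $d$-vector $\dd'$ in the seed $\mu_k(t)$. Then $d_i'=d_i$ for $i\ne k$, and
$$d_k+d_k'=\max\Big(\sum_i[b^t_{ki}]_+d_i,\ \sum_i[-b^t_{ki}]_+d_i\Big).$$
\end{corollary}

This recursion is Property R of Reading and Stella \cite{RS}. They proved it for $n=2$, in finite type and for a short list of surfaces, and showed that it fails in general. We prove the corollary at the end of the next section.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

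If $B=0$, the cluster variables are the $x_i$ and the $(1+y_i)/x_i$, and the theorem and Corollary~\ref{cor:R} are immediate. So we assume $\rk B=2$. The rank is invariant under mutation, as the first step of the next proof shows. Hence each seed $t$ has its own $V^t$, $\omega^t$ and $\pi^t$.

\subsection{Mutation of the plane}
Let $t'=\mu_k(t)$. For $v\in V$, put $T(v)=T_\varepsilon(v)$ whenever $\varepsilon v_k\ge0$. This is well defined by \eqref{eq:Tdiff}. The rule for matrix mutation says exactly that
\begin{equation}\label{eq:TB}
T(B_j)=B_j'\quad(j\ne k),\qquad T(B_k)=B_k=-B_k'.
\end{equation}

\begin{lemma}\label{lem:plane}
The map $T$ is a bijection $V\to V'$. It sends rays to rays and preserves their cyclic order. Moreover $\pi'\circ\varphi=T\circ\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:Tdiff} and \eqref{eq:TB}, both $T_+$ and $T_-$ map $V$ isomorphically onto $V'$. We claim that they carry $\omega$ to $\omega'$. If $B_k=0$, then $B'=B$ and both maps are the identity on $V$. If $B_k\ne0$, then in dimension $2$ it is enough to check that
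$$\omega'(T_\varepsilon B_k,T_\varepsilon v)=-\omega'(B_k',T_\varepsilon v)=\delta_kv_k=\omega(B_k,v).$$
In this case $T$ maps each half-plane $\varepsilon v_k\ge0$ of $V$ linearly onto the half-plane $\varepsilon v_k\le0$ of $V'$, preserving orientation. The first two assertions follow.

Let $\varepsilon\langle p,B_k\rangle\ge0$. By \eqref{eq:omega} we have $\delta_k\pi(p)_k=\langle p,B_k\rangle$, so $T\pi(p)=T_\varepsilon\pi(p)$. For every $v\in V$,
$$\omega'\big(T_\varepsilon v,\pi'\varphi(p)\big)=\langle T_\varepsilon^\top p,T_\varepsilon v\rangle=\langle p,v\rangle=\omega\big(v,\pi(p)\big)=\omega'\big(T_\varepsilon v,T_\varepsilon\pi(p)\big).$$
This proves the last assertion.
\end{proof}

\subsection{A mutation invariant}
For a cluster monomial $u$, define
$$\Delta^t(u)=E(N^t(u))-\sum_{i=1}^nd_i^t(u)[B_i^t]\in\cE(V^t).$$
Let $T_*\colon\cE(V)\to\cE(V')$ be the linear map $[v]\mapsto[Tv]$.

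\begin{lemma}\label{lem:invariant}
We have $\Delta^{t'}(u)=T_*\Delta^t(u)$.
\end{lemma}

\begin{proof}
Write $P,\dd$ and $P',\dd'$ for the Newton polygon and $d$-vector of $u$ in the two seeds. We have $\varphi(-e_j)=-e_j$ for $j\ne k$, and $\varphi(e_k)=-e_k$. So Lemma~\ref{lem:subst} gives
\begin{equation}\label{eq:dprime}
d_j'=d_j\quad(j\ne k),\qquad d_k'=\max_{m\in P}m_k.
\end{equation}
If $B_k=0$, then $T$ is the identity and $P'=T_+(P)$ is a translate of $P$, so the lemma holds. Assume $B_k\ne0$.

Let $v\in V$ be generic, let $\varepsilon$ be the sign of $v_k$, and choose $p$ with $\pi(p)=v$. By \eqref{eq:omega}, near $p$ we have $h_u^t=\langle\cdot,a_P(v)\rangle$ and $\varphi=T_\varepsilon^\top$. By Lemma~\ref{lem:subst}, near $\varphi(p)$ we have $h_u^{t'}=\langle\cdot,T_\varepsilon a_P(v)\rangle$. Since $\pi'\varphi(p)=Tv$, this means that
$$a_{P'}(Tv)=T_\varepsilon\,a_P(v).$$
We now read off the edges of $P'$ using (P2). Away from the line $\RR B_k$ the sign $\varepsilon$ is locally constant. So the edges of $P'$ that are not parallel to $B_k$ are the images under $T$ of the edges of $P$ that are not parallel to $B_k$. Two rays remain. For each of them, let $a$ and $b$ be the values of $a_P(v)$ just before and just after $v$ crosses it.

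\emph{The ray through $B_k$.} Here $\varepsilon$ changes from $-$ to $+$. We have $b-a=\lambda B_k$ with $\lambda\ge0$, and $a_k=-d_k$. By \eqref{eq:Tdiff}, the edge of $P'$ on this ray is
$$T_+b-T_-a=\lambda B_k+a_kB_k=(\lambda-d_k)B_k.$$

\emph{The ray through $-B_k$.} Here $\varepsilon$ changes from $+$ to $-$. We have $b-a=-\lambda B_k$ with $\lambda\ge0$, and $a_k=d_k'$ by \eqref{eq:dprime}. The edge of $P'$ on this ray is
$$T_-b-T_+a=-\lambda B_k-a_kB_k=(\lambda+d_k')B_k'.$$

Altogether, $E(P')-d_k'[B_k']=T_*\big(E(P)-d_k[B_k]\big)$. For $j\neq k$ we have $d_j'[B_j']=T_*(d_j[B_j])$ by \eqref{eq:TB} and \eqref{eq:dprime}. The lemma follows.
\end{proof}

\subsection{End of the proof}
Let $z=x_{\ell;s}$. In the seed $s$, the Newton polygon of $z$ is a point and its $d$-vector is $-e_\ell$. Thus $\Delta^s(z)=[B^s_\ell]$. Define
\begin{equation}\label{eq:w}
w^t(z)=\delta_\ell\,\pi^t(p^t(z))\in V^t.
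\end{equation}
Then $w^s(z)=B_\ell^s$, and $w^{t'}(z)=Tw^t(z)$ for adjacent seeds by Lemma~\ref{lem:plane}. By Lemma~\ref{lem:invariant}, we get $\Delta^t(z)=[w^t(z)]$ for every $t$. That is,
\begin{equation}\label{eq:edges}
E(N^t(z))=\sum_id_i^t(z)[B_i^t]+[w^t(z)].
\end{equation}
The edges of a polygon add up to zero, so
\begin{equation}\label{eq:wBd}
w^t(z)=-B^t\dd^t(z).
\end{equation}
If $z$ is not initial, then $\dd\ge0$, and we have shown that $N^{t_0}(z)$ and $\PP_\dd$ have the same edges. They also have the same coordinatewise minimum, so they are equal. For initial $z$ the equality holds by definition. This proves (1). Part (2) follows from (1) and \eqref{eq:detect}, and part (3) follows from (1) and Lemma~\ref{lem:unique}.\qed

\begin{proof}[Proof of Corollary \ref{cor:R}]
By \eqref{eq:dprime}, only the formula for $d_k+d_k'$ needs proof, and this number is the width of the polygon in the $k$-th coordinate. The width is the sum of $[v_k]_+$ over the edges $v$. By \eqref{eq:edges} and \eqref{eq:wBd}, it equals
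$$\sum_i[b^t_{ki}]_+d_i+\Big[-\sum_ib^t_{ki}d_i\Big]_+,$$
which is the stated maximum.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

For $n\le2$ the theorem is known \cite{SZ,LLZ}; by Lemma~\ref{lem:subst} and \eqref{eq:detect}, the choice of coefficients plays no role. If $n=3$ and $B$ has a zero column, then $B$ is a block sum of smaller matrices. Cluster monomials and $d$-vectors split accordingly, and the theorem follows.

From now on, $n=3$ and $B$ has no zero column. Then $\rk B=2$. By \eqref{eq:TB} and Lemma~\ref{lem:plane}, no $B^t$ has a zero column, and all the vectors $w^t(z)$ are nonzero. By the same lemma, \emph{the cyclic order of the rays through the vectors $w^t(z)$ does not depend on $t$}. Note that $w^t(x_{i;t})=B_i^t$.

\subsection{The grading}
Choose a nonzero vector $\kappa\in(V^{t_0})^\perp$, and let $\kappa^t$ be its image under the maps $\varphi$. By Lemma~\ref{lem:plane}, $\kappa^t$ spans $\ker\pi^t=(V^t)^\perp$. For a cluster monomial $u$, the function $\langle\kappa^t,\cdot\rangle$ is therefore constant on $N^t(u)$. By Lemma~\ref{lem:subst} its value does not depend on $t$, and we call it $\deg u$. The degree is additive, and $\deg x_{i;t}=\kappa_i^t$. Replacing $\kappa$ by $-\kappa$ changes the sign of every degree.

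A seed is \emph{cyclic} if it can be numbered so that $b_{12},b_{23},b_{31}>0$. In this case the equations $\langle\kappa^t,B_i\rangle=0$ show that the three entries of $\kappa^t$ are nonzero and have the same sign. Otherwise the seed is \emph{acyclic}, and it can be numbered so that $b_{ij}\ge0$ for all $i<j$.

\subsection{Acyclic seeds}

\begin{lemma}\label{lem:acyclic}
Let $t$ be a seed with $b_{ij}\ge0$ for $i<j$. Identify $V$ with $\mathbb C$, preserving orientation, so that $B_1$ is a positive real number.
\begin{enumerate}
\item We have $0=\arg B_1\le\arg B_2\le\arg B_3\le 180^\circ$.
\item If $z$ is not in the cluster of $t$, then $w(z)$ lies in the closed lower half-plane.
\item There is a linear function $\lambda$ such that $\deg z=\lambda(\dd^t(z))$ for every cluster variable $z$ that is not in the cluster of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(B_i,B_j)=\delta_ib_{ij}\ge0$ for $i<j$, and the three columns are not collinear. This gives (1). Let $\dd=\dd^t(z)\ge0$. Then $\omega(B_1,w(z))=-\delta_1\sum_jb_{1j}d_j\le0$, which gives (2).

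By (1), (2) and \eqref{eq:edges}, the polygon $N^t(z)$ is the convex hull of points $Q_0,\dots,Q_3$ with $Q_j=Q_{j-1}+d_jB_j$. The $i$-th coordinate weakly decreases at the steps $j<i$ and weakly increases at the steps $j>i$. So it attains its minimum $-d_i$ at $Q_i$, and
$$(Q_0)_i=-d_i-\sum_{j<i}b_{ij}d_j.$$
Hence $\deg z=\langle\kappa^t,Q_0\rangle$ is linear in $\dd$.
\end{proof}

\subsection{Cyclic seeds}
In this subsection $t$ is a cyclic seed, and $\kappa=\kappa^t$ has positive entries. Let $S_i\subset V$ be the closed cone spanned by the two columns other than $B_i$. The three cones cover $V$ and have disjoint interiors; see Figure~\ref{fig:cyclic}. Put
$$c_i=\langle\kappa,[B_i]_+\rangle=\langle\kappa,[-B_i]_+\rangle>0,\qquad\sigma(u)=\deg u+\langle\kappa,\dd^t(u)\rangle.$$
The function $\sigma$ is additive. The Newton polygon of a cluster variable $z$ with $\dd^t(z)=\dd$ lies in the triangle $\{m\ge-\dd,\ \langle\kappa,m\rangle=\deg z\}$, whose vertices are
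$$A_j=-\dd+\frac{\sigma(z)}{\kappa_j}\,e_j\qquad(j=1,2,3).$$

\begin{figure}[ht]
\begin{tikzpicture}
\draw[-latex](0,0)--(0,-1.4) node[below]{$B_1$};
\draw[-latex](0,0)--(1.5,0) node[right]{$B_2$};
\draw[-latex](0,0)--(-1.2,1.2) node[above]{$B_3$};
\draw[-latex,thick](0,0)--(-1.5,.5) node[left]{$w(z)$};
\node at (.5,.9){$S_1$};
\node at (-.9,-.5){$S_2$};
\node at (.8,-.8){$S_3$};
\begin{scope}[shift={(5.5,-1.4)}]
\fill[black!15](0,2)--(0,0)--(3,0)--(1.5,1.5)--cycle;
\draw[thick](0,2)--(0,0)--(3,0)--(1.5,1.5)--cycle;
\draw[dashed](0,2)--(0,3)--(1.5,1.5);
\node[left] at (0,2){$Q_0$};
\node[below] at (0,0){$Q_1=A_3$};
\node[below] at (3,0){$Q_2=A_1$};
\node[right] at (1.5,1.6){$Q_3$};
\node[left] at (0,3){$A_2$};
\end{scope}
\end{tikzpicture}
\caption{A cyclic seed and a cluster variable with $w(z)\in S_2$}\label{fig:cyclic}
\end{figure}

\begin{lemma}\label{lem:cyclic}
Let $z$ be a cluster variable that is not in the cluster of $t$. Then $\sigma(z)\ge c_id_i$ for every $i$. If $w(z)\in S_i$, then equality holds, and $A_j\in N^t(z)$ for both $j\ne i$.
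\end{lemma}

\begin{proof}
We may assume that $i=2$ and $b_{12},b_{23},b_{31}>0$. Then $c_2=\kappa_1b_{12}=-\kappa_3b_{32}$, so
$$A_1-A_3=\frac{\sigma(z)}{c_2}B_2.$$
The face $m_2=-d_2$ of $N^t(z)$ lies in the side $A_3A_1$. By \eqref{eq:edges} it contains a translate of the segment from $0$ to $d_2B_2$. Hence $\sigma(z)\ge c_2d_2$.

Suppose that $w(z)\in S_2$. Then $B_1,B_2,B_3,w(z)$ are in weak counterclockwise order. So the boundary of $N^t(z)$ is a closed path $Q_0Q_1Q_2Q_3$ with $Q_j=Q_{j-1}+d_jB_j$. By (P2) and \eqref{eq:omega}, the $j$-th coordinate is minimal at $Q_{j-1}$ and at $Q_j$. Thus $Q_1$ minimizes $m_1$ and $m_2$, while $Q_2$ minimizes $m_2$ and $m_3$. This means that $Q_1=A_3$ and $Q_2=A_1$. Now $Q_2-Q_1=d_2B_2$ gives $\sigma(z)=c_2d_2$.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $z$ and $z'$ be compatible cluster variables, neither of them in the cluster of $t$, and suppose that $\deg z>0$. If $w(z)\in S_i$ and $w(z')\in S_j$, then $i=j$.
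\end{lemma}

\begin{proof}
Let $p=p^t(z')$. By \eqref{eq:w} we have $\pi(p)\in S_j$. Since $\pi(-e_l)=B_l/\delta_l$ and $\ker\pi=\RR\kappa$, we can write
$$p=\gamma\kappa-\sum_{l\ne j}\alpha_le_l\qquad\text{with }\alpha_l\ge0.$$
The vector $p$ is nonzero and nonnegative by \eqref{eq:ppos}, so $\gamma>0$. If $j\ne i$, then $A_j\in N^t(z)$ by Lemma~\ref{lem:cyclic}. Therefore
$$(z'\|z)=h_z^t(p)\ge\langle p,A_j\rangle=\gamma\deg z+\sum_{l\ne j}\alpha_l\,d^t_l(z)>0.$$
By Theorem~\ref{thm:CL}, this contradicts the compatibility of $z$ and $z'$.
\end{proof}

\subsection{Interlacing monomials}
Let $u$ and $u'$ be cluster monomials with no common factor. We say that they \emph{interlace} if there are factors $z_1,z_3$ of $u$ and factors $z_2,z_4$ of $u'$ such that $w(z_1),w(z_2),w(z_3),w(z_4)$ lie on four distinct rays, in this cyclic order. This can be tested in any seed.

\begin{lemma}\label{lem:interlace}
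If $u$ and $u'$ interlace, then all factors of one of them have positive degree, and all factors of the other have negative degree.
\end{lemma}

\begin{proof}
We first show that $u$ is a monomial in the cluster of a cyclic seed. Let $t$ be a seed whose cluster contains the factors of $u$. Suppose that $t$ is acyclic, and number it as in Lemma~\ref{lem:acyclic}. The vectors $w(z_1)$ and $w(z_3)$ are columns of $B^t$, so they lie in the closed upper half-plane. One of $w(z_2)$ and $w(z_4)$, say $w(z_2)$, has its argument strictly between theirs. It lies in the open upper half-plane, so $z_2$ belongs to the cluster of $t$ by Lemma~\ref{lem:acyclic}(2). It follows that
$$z_2=x_{2;t},\qquad\{z_1,z_3\}=\{x_{1;t},x_{3;t}\},\qquad 0<\arg B_2<\arg B_3\le180^\circ.$$
Hence $b_{12}>0$ and $b_{23}>0$. Since $b_{13}\ge0$, the seed $\mu_2(t)$ is cyclic. Its cluster contains all factors of $u$, because $z_2$ is not one of them.

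So the factors of $u$ have nonzero degrees of a single sign. By symmetry the same holds for $u'$. Suppose that the two signs agree. Replacing $\kappa$ by $-\kappa$ if necessary, we may assume that both are positive.

Take a cyclic seed $t$ whose cluster contains the factors of $u$, numbered so that $\{z_1,z_3\}=\{x_{1;t},x_{3;t}\}$. Then $\kappa^t$ is positive. Up to interchanging $z_2$ and $z_4$, the vector $w(z_2)$ lies in the interior of $S_2$, and $w(z_4)$ lies outside $S_2$. In particular $z_2$ is not in the cluster of $t$. By Lemma~\ref{lem:sector}, $z_4$ must be in this cluster, so $z_4=x_{2;t}$. As $z_2$ is compatible with $z_4$, we get $d^t_2(z_2)=0$. Lemma~\ref{lem:cyclic} now gives $\sigma(z_2)=0$. But $\sigma(z_2)\ge\deg z_2>0$, a contradiction.
\end{proof}

\subsection{End of the proof}
We work in the initial seed. Suppose that two distinct cluster monomials $u$ and $u'$ have the same $d$-vector. After cancelling, we may assume that they have no common factor. Call their common $d$-vector $\dd$.

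By Theorem~\ref{thm:CL}, $x_i$ is a factor of a cluster monomial exactly when the $i$-th entry of its $d$-vector is negative. So neither $u$ nor $u'$ has an initial factor. A non-initial variable has a nonnegative $d$-vector, which is nonzero by \eqref{eq:wBd}. If one of $u,u'$ were $1$, the other would therefore be $1$ as well. So both are different from $1$.

\medskip
(Case 1) Suppose that $u$ and $u'$ interlace. By Lemma~\ref{lem:interlace}, their degrees are nonzero and of opposite signs. If the initial seed is acyclic, then Lemma~\ref{lem:acyclic}(3) gives $\deg u=\lambda(\dd)=\deg u'$, a contradiction.

If the initial seed is cyclic, choose $\kappa$ with positive entries. We may assume that the factors of $u$ have positive degree and that $\deg u'<0$. By Lemma~\ref{lem:sector}, a single cone $S_i$ contains $w(z)$ for all factors $z$ of $u$. Applying Lemma~\ref{lem:cyclic} to the factors of $u$ and of $u'$ and adding up, we get
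$$\deg u+\langle\kappa,\dd\rangle=\sigma(u)=c_id_i\le\sigma(u')=\deg u'+\langle\kappa,\dd\rangle.$$
This contradicts $\deg u>0>\deg u'$.

\medskip
(Case 2) Suppose that $u$ and $u'$ do not interlace. Write $u=\prod z_j^{a_j}$ and $u'=\prod(z_j')^{a_j'}$. The $d$-vectors agree, so (P1) and \eqref{eq:edges} give
$$E(N(u))-E(N(u'))=\sum_ja_j[w(z_j)]-\sum_ja_j'[w(z_j')].$$
This element does not alternate. By \eqref{eq:omega}, for any $m_0\in N(u)$ we have $h_u(p)=\langle p,m_0\rangle+\eta_{N(u)-m_0}(\pi(p))$, and similarly for $u'$. So Lemma~\ref{lem:cut} shows, possibly after interchanging $u$ and $u'$, that
$$\sum_ih_u(q_i)\ge\sum_ih_{u'}(q_i)\quad\text{whenever $q_i\in\RR^3$ and }\sum_iq_i=0.$$
Let $z$ be a factor of $u$, and let $p=p^{t_0}(z)$, which is nonnegative by \eqref{eq:ppos}. Apply the inequality to the four vectors $p$, $-p_1e_1$, $-p_2e_2$, $-p_3e_3$. We obtain
$$h_u(p)+\langle p,\dd\rangle\ge h_{u'}(p)+\langle p,\dd\rangle.$$
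But $h_u(p)<0\le h_{u'}(p)$ by \eqref{eq:detect}. This contradiction completes the proof of Theorem~\ref{thm:B}.\qed

\section{Examples}\label{sec:ex}

In this section $B$ is a skew-symmetric $4\times4$ matrix, which we record as the list
$$(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34}).$$
A nonzero such matrix has rank $2$ if its Pfaffian $b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}$ vanishes, and rank $4$ otherwise. We suppress the coefficients. By \cite[(7.7)]{FZ4}, an exchange relation $xx'=M_1+M_2$ gives
$$\dd(x')=\max(\dd(M_1),\dd(M_2))-\dd(x),$$
where the maximum is taken entry by entry.

\begin{example}[A pentagon]
The matrix $(1,1,1,1,2,1)$ has rank $2$. Mutating at $1,2,3,4$ produces a cluster variable with $d$-vector $(5,3,1,1)$. The vectors $B_1,B_2,B_3,B_4,-B\dd$ are in counterclockwise order. By Theorem~\ref{thm:A}, the Newton polytope is the pentagon with vertices
\begin{gather*}
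(-5,2,7,11),\qquad(-5,-3,2,6),\qquad(-2,-3,-1,0),\\
(-1,-2,-1,-1),\qquad(0,0,0,-1).
\end{gather*}
\end{example}

In the next two examples we mutate at $1,2,3,4,1$. Each row of a table shows the matrix before the mutation, the new variable, and its $d$-vector.

\begin{example}[Two variables with one $d$-vector]\label{ex:var}
The first matrix below has Pfaffian $-4$, so it has rank $4$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
&\text{matrix}&\text{new variable}&\text{$d$-vector}\\\hline
\mu_1&(1,-2,2,2,-3,-2)&z_1=(x_3^2+x_2x_4^2)/x_1&(1,0,0,0)\\
\mu_2&(-1,2,-2,0,-3,2)&z_2=(x_4^3+z_1)/x_2&(1,1,0,0)\\
\mu_3&(1,2,-5,0,3,2)&z_3=(z_1^2+x_4^2)/x_3&(2,0,1,0)\\
\mu_4&(1,-2,-1,0,3,-2)&z_4=(z_2^3+z_1z_3^2)/x_4&(5,3,2,1)\\
\mu_1&(-2,-2,1,6,-3,2)&z_5=(z_2^2z_3^2+z_4)/z_1&(5,3,2,1)
\end{array}$$
The variables $z_4$ and $z_5$ are two different members of the last cluster, and they have the same $d$-vector.
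\end{example}

\begin{example}[Two monomials with one $d$-vector]\label{ex:mon}
The first matrix below has Pfaffian $-150+68+82=0$, so it has rank $2$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
&\text{matrix}&\text{new variable}&\text{$d$-vector}\\\hline
\mu_1&(-5,17,-1,-82,-4,30)&z_1=(x_2^5x_4+x_3^{17})/x_1&(1,0,0,0)\\
\mu_2&(5,-17,1,3,-4,13)&z_2=(z_1^5x_4^4+x_3^3)/x_2&(5,1,0,0)\\
\mu_3&(-5,-2,1,-3,4,1)&z_3=(1+z_1^2z_2^3x_4)/x_3&(17,3,1,0)\\
\mu_4&(-5,2,1,3,4,-1)&z_4=(z_1z_2^4+z_3)/x_4&(21,4,1,1)\\
\mu_1&(-5,3,-1,7,-4,1)&z_5=(z_2^5z_4+z_3^3)/z_1&(50,9,3,1)
\end{array}$$
The monomials $z_2z_5$ and $z_3^2z_4$ in the last cluster both have $d$-vector $(55,10,3,1)$. By Theorem~\ref{thm:A}, the cluster variables of this algebra are nevertheless determined by their $d$-vectors. The third matrix is acyclic, so this is even an acyclic cluster algebra.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C}]
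The positive statements follow from Theorems~\ref{thm:A} and~\ref{thm:B}, together with the trivial case $B=0$. For the negative ones, recall from \eqref{eq:detect} that distinct cluster monomials have distinct Newton polytopes. If $r\ge4$, take the block sum of the matrix of Example~\ref{ex:var} with $(r-4)/2$ nonzero $2\times2$ blocks and a zero block of size $n-r$. If $r=2$ and $n\ge4$, take the block sum of the matrix of Example~\ref{ex:mon} with a zero block of size $n-4$.
\end{proof}

\section{Quantum analogue}\label{sec:q}

Consider a quantum cluster algebra \cite{BZ} with principal coefficients and exchange matrix $B$, as in \cite[\S8]{LLS}. The quantum torus of a seed $t$ is a domain, and it is graded by $\ZZ^n$ through the exponents of the mutable variables. Its part of degree zero is the quantum torus $R_v$ of the frozen variables. Let $\cU_v$ be the intersection of the quantum tori of all seeds. It contains the quantum cluster monomials, by the quantum Laurent phenomenon \cite{BZ}. For $0\neq f\in\cU_v$, we define $N^t(f)$ and $\dd^t(f)$ using the degrees that occur in $f$.

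\begin{theorem}
A quantum cluster monomial $u$ has the same Newton polytope as the corresponding classical one, and every element of $\cU_v$ supported in this polytope lies in $R_vu$. In particular:
\begin{enumerate}
\item If $\rk B\le2$, then a quantum cluster variable with $d$-vector $\dd$ has Newton polytope $\PP_\dd$, and $\dd$ determines it up to a unit of $R_v$.
\item If $n\le3$, then a quantum cluster monomial is determined by its $d$-vector up to a unit of $R_v$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:subst} uses three properties: the tori are $\ZZ^n$-graded domains, each graded piece is generated by one monomial over the part of degree zero, and $x_k'$ is a sum of two monomials of degrees $T_+(e_k)$ and $T_-(e_k)$. All three hold in the quantum setting. So the lemma holds for $\cU_v$, with the same maps $\varphi$.

In a seed whose cluster contains the factors of $u$, the quantum and classical Newton polytopes are the same point. Hence they agree in every seed. The first paragraph of the proof of Lemma~\ref{lem:unique} then gives the statement about $R_vu$. Parts (1) and (2) follow from Theorems~\ref{thm:A} and~\ref{thm:B}.
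\end{proof}

\end{document}
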